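\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\h}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\thres}{th}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Uniformity thresholds for Berge hypergraphs and hypergraph Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a $k$-uniform hypergraph. Its uniformity threshold $\thres(F)$ is the least $r_0$ such that, for every $r\ge r_0$, an $r$-uniform Berge-$F$-free hypergraph on $n$ vertices has $o(n^k)$ hyperedges. The removal lemma bounds $\thres(F)$ from above by a Ramsey number. We prove that for $k\ge3$ the threshold is typically equal to a Ramsey number. In particular,
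\[
\thres(K^k_s)=R(K^k_s,K^k_s\setminus e)
\]
whenever $s>k\ge3$ and $s\ge5$, and a similar formula holds for almost every $k$-uniform hypergraph. Thus the threshold of a clique grows like a tower function.

For graphs, the same construction shows that the complete $q$-partite graph with classes of size $t$ has threshold $t^{\Theta(q)}$. For fixed chromatic number, the earlier lower bounds were linear in the number of vertices.
\end{abstract}

\section{Introduction and main results}

A $k$-graph is a $k$-uniform hypergraph, and $K^k_s$ is the complete $k$-graph on $s$ vertices. Berge copies of graphs were introduced by Gerbner and Palmer \cite{GP}. Tur\'an problems for Berge copies of $k$-graphs were first studied by Balko, Gerbner, Kang, Kim and Palmer \cite{BGKKP}.

\begin{defn}
A hypergraph $\h$ contains a Berge-$F$ if there are injections $\psi:V(F)\to V(\h)$ and $\varphi:E(F)\to E(\h)$ with $\psi(e)\subseteq\varphi(e)$ for every edge $e$ of $F$.
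\end{defn}

We write $\ex_r(n,F)$ for the largest number of hyperedges in an $n$-vertex $r$-graph with no Berge-$F$. The following parameter was introduced for graphs by Gr\'osz, Methuku and Tompkins \cite{GMT}; see \cite{YG} for general $k$.

\begin{defn}
The uniformity threshold of a $k$-graph $F$ is
\[
\thres(F)=\min\{r_0\ge k:\ex_r(n,F)=o(n^k)\text{ for all }r\ge r_0\}.
\]
\end{defn}

For $k$-graphs, or families of $k$-graphs, $\mathcal A$ and $\mathcal B$, the Ramsey number $R(\mathcal A,\mathcal B)$ is the least $r$ such that every $2$-coloring of $K_r^k$ has a member of $\mathcal A$ in the first color or a member of $\mathcal B$ in the second. It was shown in \cite{GMT} that a graph $F$ with at least two edges satisfies
\[
(\omega(F)-1)^2+1\le\thres(F)\le R(F,F\setminus e).
\]
This gives $\thres(K_3)=5$, and the authors asked for the threshold of larger cliques. Gerbner \cite{Gerbner} improved the upper bound to $R(K_{\chi(F)},F\setminus e)$ and asked whether the threshold can be exponential, as the Ramsey number is. Balko et al.\ \cite{BGKKP} proved $\thres(F)\le R(F,F)$ for every $k$-graph. Yu and Gerbner \cite{YG} recently showed that the $k$-uniform generalized triangles have threshold $k+1$ when $k\ge3$.

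The lower bounds in \cite{GMT,Gerbner} come from blowing up linear hypergraphs, and they never exceed $(\chi(F)-1)(\abs{V(F)}-1)+1$. This leaves open whether large Ramsey numbers belong to the problem or only to the proof of the upper bound. Our main result shows that they belong to the problem.

\begin{thm}\label{cliques}
Let $k\ge3$ and $s\ge\max\{k+1,5\}$. Then
\[
\thres(K^k_s)=R(K^k_s,K^k_s\setminus e).
\]
\end{thm}

Put $\mathrm{tw}_1(x)=x$ and $\mathrm{tw}_{i+1}(x)=2^{\mathrm{tw}_i(x)}$. By the classical bounds of Erd\H os, Hajnal and Rado (see \cite{GRS}), for fixed $k\ge3$ and large $s$ we get
\[
\mathrm{tw}_{k-1}(\Omega(s^2))\le\thres(K_s^k)\le\mathrm{tw}_k(O(s)).
\]
Their conjecture that $R(K_s^3,K_s^3)$ is doubly exponential in $s$ is thus equivalent to the same statement about $\thres(K_s^3)$.

Theorem~\ref{cliques} is a special case of a more general formula. Let $\Hom(F)$ be the family of images of $F$ under maps of $V(F)$ that are injective on every edge. Let $F^-$ be the family of $k$-graphs obtained by deleting one edge from $F$ and keeping all vertices. The argument of \cite{GMT,Gerbner} gives the following bound; we include the proof in Section~\ref{upper}.

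\begin{prop}\label{upperbound}
Every $k$-graph $F$ with at least two edges satisfies
\[
\thres(F)\le R(\Hom(F),F^-).
\]
\end{prop}

We call a non-empty $k$-graph $F$ \emph{$q$-linked} if every vertex and every edge lies in a copy of $K_q^k$, and any two such copies are joined by a sequence of copies in which consecutive ones share at least $k+1$ vertices.

\begin{thm}\label{general}
Let $k\ge3$, and let $F$ be a $q$-linked $k$-graph for some $q\ge\max\{k+1,5\}$. Then
\[
\thres(F)=R(\Hom(F),F^-).
\]
\end{thm}

The clique $K_s^k$ is $s$-linked and is its own only homomorphic image, so Theorem~\ref{general} implies Theorem~\ref{cliques}. It also applies to all blowups of $K_s^k$ with $s\ge k+2$, and to almost all $k$-graphs (Corollary~\ref{almostall}).

For graphs our method does not give the exact threshold, but it still gives a lower bound of Ramsey type.

\begin{thm}\label{graphs}
Let $F$ be a $q$-linked graph. Let $G$ be a graph on $r\ge3$ vertices which contains no member of $F^-$ and in which every $q$ vertices span a triangle. Then $\thres(F)>r$.
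\end{thm}

For the complete $q$-partite graph with classes of size $t$, this gives the lower bound $t^{(q-2)/4-o(1)}$ (Corollary~\ref{multipartite}), while Gerbner's upper bound is $O(t^{q-1})$.

All these lower bounds come from one construction, given in Section~\ref{construction}. They are deduced from it in Section~\ref{lower}.

\section{Upper bound --- Proof of Proposition~\ref{upperbound}}\label{upper}

We use the hypergraph removal lemma.

\begin{lem}[\cite{Gowers,RS}]
For every $k$-graph $F'$ and $\varepsilon>0$ there is a $\delta>0$ such that every $n$-vertex $k$-graph with fewer than $\delta n^{\abs{V(F')}}$ copies of $F'$ can be made $F'$-free by deleting fewer than $\varepsilon n^k$ edges.
\end{lem}

Let $r\ge R(\Hom(F),F^-)$, and let $\h$ be an $n$-vertex $r$-graph with no Berge-$F$. Let $\LL$ consist of the $k$-sets that lie in at least one, but fewer than $\abs{E(F)}$, hyperedges.

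No hyperedge $h$ contains a copy of $F\setminus e$ with all its edges outside $\LL$. Otherwise we could represent $e$ by $h$ and choose distinct hyperedges for the other edges greedily. So every hyperedge contains a member of $\Hom(F)$ with all its edges in $\LL$. In particular $\abs{\h}=O(n^k)$.

Suppose that $\abs{\h}=\Omega(n^k)$. Then the same $F'\in\Hom(F)$ occurs in $\Omega(n^k)$ hyperedges. An edge of $\LL$ lies in boundedly many hyperedges, so $\Omega(n^k)$ edges must be deleted to make $\LL$ free of $F'$. By the removal lemma, $F'$ has density $\Omega(1)$ in $\LL$. By repeated use of the Cauchy--Schwarz inequality, so does every fixed blowup of $F'$. Hence $\LL$ contains $\Omega(n^{\abs{V(F)}})$ copies of $F$.

On the other hand, each of these copies has two edges, and so at least $k+1$ vertices, in one hyperedge, since it would otherwise give a Berge-$F$. There are only $O(\abs{\h}\,n^{\abs{V(F)}-k-1})=O(n^{\abs{V(F)}-1})$ such copies, a contradiction. \qed

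\section{The construction}\label{construction}

Fix $r>k\ge2$ and a $k$-graph $G$ on $[r]$. We call the edges of $G$ \emph{heavy} and the other $k$-subsets of $[r]$ \emph{light}. Implicit constants may depend on $G$.

We regard a set $\h\subseteq X^r$ as an $r$-partite $r$-graph whose classes are copies of $X$. For $Q\subseteq[r]$ with $\abs{Q}\ge k$, a \emph{clique of $\h$ on $Q$} is a tuple $z\in X^Q$ such that for every $k$-set $S\subseteq Q$, some member of $\h$ agrees with $z$ on $S$.

\begin{prop}\label{main}
For infinitely many $n$ there are a set $X$ of size $n$ and families $\h\subseteq\h^+\subseteq X^r$ with $\abs{\h}=\Omega(n^k)$ and the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $h\in\h$ and $h'\in\h^+$ agree on a light set, then $h=h'$. If $h,h'\in\h^+$ agree on two different heavy sets, then $h=h'$.
\item Let $k\ge3$, and let $z$ be a clique of $\h$ on $Q$, where $\abs{Q}\ge\max\{k+1,5\}$. If $T\subseteq Q$ is heavy and $b\in Q\setminus T$, then a member of $\h^+$ agrees with $z$ on $T\cup\{b\}$. If $Q$ contains two heavy sets, then a member of $\h^+$ agrees with $z$ on $Q$.
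\item Let $k=2$, and let $z$ be a clique of $\h$ on $Q$. If $Q$ contains a triangle of $G$, then a member of $\h^+$ agrees with $z$ on $Q$.
\end{enumerate}
\end{prop}

Here is the idea. The hyperedges are words of a linear code over $\Fp$, and we want every clique to satisfy the linear relations of the code. As in Behrend's construction \cite{Behrend}, we write the squared length of the error in a relation as a sum of terms, each depending on at most $k$ vertices. We then keep only hyperedges on which every term is nearly constant. As in the construction of Fischer et al.\ \cite{Fischer}, this costs only a constant factor, because a nonzero error will be as large as the range of the terms, up to a constant.

The obstacle is the term coming from the carries of addition modulo $p$, which depends on $k+1$ vertices. We split the vector of carries into three heavy-tailed random vectors, each independent of the carries, and store them at three different sets of vertices. The stored data must themselves be checked, and so they affect the carries. A random selection of codewords resolves this circularity.

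\subsection{Three random vectors with a prescribed sum}

Three symmetric random variables without a mean can have a nonzero constant sum. The distribution below is a variant of an example of Puccetti, Rigo, Wang and Wang \cite{PRWW}; the phenomenon goes back to Chen and Shepp \cite{CS}.

\begin{lem}\label{shares}
Let $D$ be sufficiently large, and let $U$ be a finite set with $\abs{U}\ge2\cdot16^D$. There are a map $\pi:U\to\mathbb Z^D$ and probability distributions $\mu_g$ on $U^3$, for $g\in\{-1,1\}^D$, such that $(u_1,u_2,u_3)\sim\mu_g$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $u_i$ takes each value with probability at most $3/\abs{U}$.
\item For every $p>0$ and $Z\in[0,p]^D$, with probability at least $1/2$ we have
\begin{equation}\label{good}
\pi(u_1)+\pi(u_2)+\pi(u_3)=g\quad\text{and}\quad\abs{\ip{\pi(u_i)}{Z}}\le20pD\quad(i=1,2,3).
\end{equation}
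\end{enumerate}
\end{lem}

\begin{proof}
Put $a_j=2^j-1$. Choose $j\ge0$ with probability $2^{-j-1}$, and put the numbers $a_{j+1},-a_j,-a_j$ in random order. Their sum is $1$. For $j\ge1$, a given entry equals $a_j$ with probability $\frac13 2^{-j}$, and it equals $-a_j$ with probability $\frac23 2^{-j-1}=\frac13 2^{-j}$. So each entry is symmetric.

Do this independently in all $D$ coordinates, and multiply each triple by the corresponding entry of $g$. We get vectors with $\xi_1+\xi_2+\xi_3=g$. Each $\xi_i$ has the same distribution $\lambda$, which does not depend on $g$.

Call $j$ the level of $\pm a_j$, and let $\mathcal S$ be the set of vectors with entries $\pm a_j$ whose levels sum to at most $2D$. Then $\abs{\mathcal S}\le2^D\binom{3D}{D}\le\abs{U}/2$. The mean level is $4/3$, so $\lambda(\mathcal S)=1-o(1)$. Choose $\pi:U\to\mathcal S$ with $\abs{\pi^{-1}(\xi)}\ge\lambda(\xi)\abs{U}/2$ for all $\xi\in\mathcal S$. Let $u_i$ be uniform in $\pi^{-1}(\xi_i)$ if $\xi_i\in\mathcal S$, and uniform in $U$ otherwise. This defines $\mu_g$, and (i) holds.

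For $x>0$, an entry exceeds $x$ in absolute value with probability at most $4/(3x)$. If such values are replaced by $0$, the entry has mean $0$ and variance at most $\frac23\sum_{a_j\le x}a_j\le4x/3$. Take $x=20D$. The union bound and Chebyshev's inequality give
\[
\Pr\bigl(\abs{\ip{\xi_i}{Z}}>20pD\bigr)\le\frac1{15}+\frac1{15}.
\]
So \eqref{good} fails with probability at most $2/5+o(1)$.
\end{proof}

\subsection{A linear code}

\paragraph{Tests.} We first list the relations that will be checked. A \emph{test} $\tau$ consists of a heavy set $T$, an index $b\notin T$ and three sets $P_1,P_2,P_3\subseteq[r]$. It has type I or type II, and a test of type II also specifies a heavy set $T'\ne T$. We take all tests of the following forms.
\begin{itemize}
\item For $k\ge3$ and type I, the $P_i$ are three different $(k-1)$-subsets of $T$.
\item For $k\ge3$ and type II, the test also specifies $t_0\in T\setminus T'$, and the $P_i$ are three different $k$-sets containing $\{t_0,b\}$.
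\item For $k=2$ and either type, $P_i=\{v_i\}$, where $v_1v_2v_3$ is a triangle of $G$ containing $T$.
\end{itemize}
In every case,
\begin{equation}\label{private}
\text{no light set contains two of $P_1,P_2,P_3$.}
\end{equation}
Let $N$ be the number of tests. If $N=0$, then (b) and (c) are vacuous, and a Reed--Solomon code of dimension $k$ proves the proposition. So assume $N\ge1$.

\paragraph{Registers.} Let $p$ be a large prime. For every non-empty $P\subseteq[r]$ with $\abs{P}\le k$, fix vectors $\alpha_v\in\Fp^k$, $v\in[r]$, such that $\sum_{v\in P}\alpha_v=0$ and every set of at most $k$ indices not containing $P$ has linearly independent vectors. A random solution of the equation has this property with probability $1-O(1/p)$.

Let $V$ be a vector space over $\Fp$. A \emph{register} over $V$ with \emph{support} $P$ has a \emph{content} $a\in V$ and a \emph{parameter} $\theta\in V^k$. It gives the index $v$ the entry $\sum_j\alpha_{v,j}\theta_j\in V$, and it adds $a$ to the entry of one fixed index in $P$. Thus the entries on $P$ sum to the content, as in linear secret sharing \cite{Shamir}. Given the content, the entries on a $k$-set $S$ determine the parameter if $P\not\subseteq S$, and they leave at most $\abs{V}$ possibilities if $P\subseteq S$.

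Let $U=\Fp^\ell$, where $\ell\to\infty$. We use the following registers.
\begin{itemize}
\item For each test $\tau$ and $i\in\{1,2,3\}$ there is a register over $U$ with support $P_i$ and content $u_{\tau,i}$. Write $u_\tau=(u_{\tau,1},u_{\tau,2},u_{\tau,3})$.
\item If $k=2$, each test $\tau$ has two \emph{extra} registers over $U^3$. They have no support. Their vectors satisfy $\alpha_{v_1}=\alpha_{v_2}=\alpha_{v_3}$, and every pair of indices not inside this triangle has independent vectors. The first adds $u_\tau$ to the entry of $v_2$, and the second adds $u_\tau$ to the entry of $v_3$.
\end{itemize}
These registers are called \emph{small}. Let $w$ be the list of all the $u_{\tau,i}$ and all parameters of small registers. Then $w\in W=\Fp^L$, where $L=c\ell$ and $c$ depends only on $G$.
\begin{itemize}
\item For each heavy set $T$ there is a register over $W$ with support $T$, content $w$ and parameter $\theta_T$. We call it register $T$.
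\end{itemize}
Put $D=3L$ and fix $p\ge2\cdot16^{3c}$, so that Lemma~\ref{shares} applies to $U$.

Let $x_v\in X$ be the list of the entries of $v$ in all registers, and let $n=\abs{X}$. Write $x_v^T$ for the entry in register $T$. The resulting tuple $x=(x_v)\in X^r$ is a \emph{word}. It is a linear function of the list $u$ of all the $u_\tau$ and the list $\theta$ of all parameters. There are exactly $n^k$ choices of $\theta$.

Let $T$ be heavy. The restriction of a word to $T$ determines $w=\sum_{t\in T}x_t^T$, and hence every $\theta_{T'}$ with $T'\ne T$. In register $T$, the vectors $\alpha_t$ with $t\in T$ span a hyperplane that contains no other $\alpha_v$. This gives the following.

\begin{obs}\label{shift}
There are scalars $\gamma_v^T$, nonzero exactly when $v\notin T$, with the following property. The words that agree with a given word $x$ on $T$ are obtained by choosing $\rho\in W$ and adding $\gamma_v^T\rho$ to $x_v^T$ for every $v$.
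\end{obs}

We call this operation a \emph{$T$-shift}. A whole word also determines $\theta_T$, so words correspond bijectively to pairs $(u,\theta)$.

\paragraph{Relations.} To each test we attach an identity $f=\sum_{t\in T}y_t$ in $W$ that holds for all words.

For type I, let $f$ be the list of the entries of $b$ in the small registers, padded with zeros to lie in $W$. On words, $f=\Lambda(w)$ for a linear map $\Lambda$. Put $y_t=\Lambda(x_t^T)$.

For type II, write $\alpha_b=\sum_{t\in T}\lambda_t\alpha_t$ in register $T'$. Then $x_b^{T'}-\sum_t\lambda_tx_t^{T'}=\lambda_0w$ on words, for some scalar $\lambda_0$. Put
\[
f=\hat x_b,\qquad y_t=\lambda_t\hat x_t+\lambda_0x_t^T,\qquad\text{where}\quad
\hat x_v=\begin{cases}x_v^{T'}&\text{if }k=2,\\ x_v^{T'}-(\gamma_v^{T'}/\gamma_{t_0}^{T'})\,x_{t_0}^{T'}&\text{if }k\ge3.\end{cases}
\]
For $k\ge3$ the identity holds because $\gamma_b^{T'}=\sum_t\lambda_t\gamma_t^{T'}$.

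Fix $t_1\in T$, different from $t_0$ if $t_0$ is specified. Put $y=y_{t_1}$ and $y'=\sum_{t\ne t_1}y_t$, so that $f=y+y'$ on words. We regard $f,y,y'$ as functions of the coordinates, given by the formulas above. Likewise we regard $u_{\tau,i}$ as the sum of the entries of its register on $P_i$. These functions can then be evaluated on any tuple that has the relevant coordinates. The next observation follows directly from the formulas.

\begin{obs}\label{local}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pair $(y,y')$ depends only on the coordinates in $T$. Each of $(f,y)$, $(f,y')$ and $(f,u_{\tau,i})$ depends on at most $k$ coordinates, all in $T\cup\{b\}\cup P_1\cup P_2\cup P_3$.
\item For a heavy set $S$, an $S$-shift does not change $(w,y,y')$, except possibly when $k=2$, the test has type II and $S=T'$.
\end{enumerate}
\end{obs}

\subsection{Selecting the hyperedges}

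For each test, independently and uniformly, choose a matrix $A\in\Fp^{D\times L}$ and offsets $\sigma,\sigma'\in\Fp^D$. Write $[\,\cdot\,]$ for the representative modulo $p$ in $\{0,\dots,p-1\}^D$. Define the integer vectors
\[
Y=[Ay+\sigma],\quad Y'=[Ay'+\sigma'],\quad Z_0=[Y+Y'],\quad Z=[Af+\sigma+\sigma'].
\]
On words we have $Z=Z_0$. The carries are recorded by the vector $g\in\{-1,1\}^D$ defined by
\begin{equation}\label{carry}
2Z_0=2Y+2Y'-p(\mathbf 1+g),
\end{equation}
where $\mathbf 1$ is the all-ones vector.

Let $\varepsilon>0$ be a small constant. Given the matrices and offsets, toss the following independent coins.
\begin{itemize}
\item For each $w\in W$, toss a coin that shows heads with probability $\varepsilon$.
\item For each test $\tau$ and each $(w,y,y')\in W^3$, toss a coin that shows heads with probability $\mu_g(u_\tau)$. Here $g$ is computed from $(y,y')$, and $u_\tau$ is read from $w$.
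\end{itemize}
Each word has $N+1$ coins associated with it. Let $\h^+$ consist of the words whose coins all show heads. Call a word \emph{good} if, for every test, \eqref{good} holds for $u_\tau$, $g$ and $Z$.

\begin{claim}\label{first}
For every choice of the matrices, the expected number of good words in $\h^+$ is at least $\varepsilon2^{-N}n^k$.
\end{claim}

\begin{proof}
Fix a word $(u,\theta)$. Because of the offsets, the pairs $(Y,Y')$ of the different tests are uniform and independent, whatever the word is. So the word is good and lies in $\h^+$ with probability $\varepsilon\prod_\tau\bar\mu(u_\tau)$, where
\[
\bar\mu(a)=\mathbb E_{Y,Y'}\bigl[\mu_g(a)\cdot 1\{\text{\eqref{good} holds for $a$, $g$ and $Z_0$}\}\bigr]\qquad(a\in U^3).
\]
Lemma~\ref{shares}(ii) gives $\sum_a\bar\mu(a)\ge1/2$. Now sum over $u$ and $\theta$.
\end{proof}

\begin{claim}\label{second}
Let $S$ be light. The expected number of ordered pairs of different words in $\h^+$ that agree on $S$ is at most $\varepsilon^2(3p+9)^Nn^k$.
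\end{claim}

\begin{proof}
Let $(u,\theta)$ and $(\tilde u,\tilde\theta)$ be different words that agree on $S$. Since $S$ is light, a word is determined by $w$ and its restriction to $S$. Hence $w\ne\tilde w$, and the two words have no coin in common.

Consider one test. The pair $(Y,Y')$ is uniform and independent of $A$. Modulo $p$, the pair $(\tilde Y,\tilde Y')$ differs from it by $(A(\tilde y-y),A(\tilde y'-y'))$. The $D$ rows of this difference are independent and uniform on a subspace of $\Fp^2$. There are $p+3$ subspaces, so the joint distribution of $(g,\tilde g)$ belongs to a fixed list of $p+3$ distributions.

Let $\nu(a,\tilde a)$ be the sum of $\mathbb E[\mu_g(a)\mu_{\tilde g}(\tilde a)]$ over this list. Then both words lie in $\h^+$ with probability at most $\varepsilon^2\prod_\tau\nu(u_\tau,\tilde u_\tau)$. By Lemma~\ref{shares}(i),
\begin{equation}\label{nu}
\sum_{a,\tilde a}\nu(a,\tilde a)=p+3,\qquad\sum_{a,\tilde a:\ a_i=\tilde a_i}\nu(a,\tilde a)\le\frac{3(p+3)}{\abs{U}}\quad(i=1,2,3).
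\end{equation}

Now fix $\theta,u,\tilde u$ and count the possible $\tilde\theta$. A small register whose support lies in $S$ requires $u_{\tau,i}=\tilde u_{\tau,i}$, and then its parameter has at most $\abs{U}$ possible values. The parameters of the other small registers are determined. After these choices $\tilde w$ is known, so every $\tilde\theta_T$ is determined.

By \eqref{private}, each test has at most one register whose support lies in $S$. So when we sum over $u$ and $\tilde u$, each test contributes a factor of at most $3(p+3)$, by \eqref{nu}. Summing over $\theta$ proves the claim.
\end{proof}

Let $\mathcal E$ be the event that, for every test, $A$ maps every nonzero vector to a vector with at least $L$ nonzero entries. It fails with probability at most $Np^L2^{3L}p^{-2L}<1/2$ for large $\ell$. Consider the number of good words in $\h^+$, multiplied by the indicator of $\mathcal E$, minus the number of pairs in Claim~\ref{second} for all light $S$. Its expectation is at least
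\[
\Bigl(\varepsilon2^{-N-1}-\binom rk\varepsilon^2(3p+9)^N\Bigr)n^k,
\]
which is $\Omega(n^k)$ if $\varepsilon$ is small. So we can fix an outcome in which $\mathcal E$ holds and $\Omega(n^k)$ good words of $\h^+$ agree with no other word of $\h^+$ on a light set.

For each test, consider the seven quantities
\begin{equation}\label{seven}
\|Z_0\|^2,\quad\|Z\|^2+p\ip{\mathbf 1}{Z},\quad-2\ip{Y}{Z},\quad-2\ip{Y'}{Z},\quad p\ip{\pi(u_{\tau,i})}{Z}\ \ (i=1,2,3).
\end{equation}
On good words they are at most $20p^2D$ in absolute value. Cut this range into intervals of length $D/30$. The number of intervals does not depend on $\ell$. So among the words just found there is a family $\h$ of size $\Omega(n^k)$ on which each of the $7N$ quantities stays in one interval.

This completes the construction. The first part of (a) holds by the choice of $\h$, and the second part follows from Observation~\ref{shift}.

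\subsection{The cliques of $\h$}

\begin{claim}\label{sound}
Let $\tau$ be a test, and let $z$ be a clique of $\h$ on a set containing $T\cup\{b\}\cup P_1\cup P_2\cup P_3$. Suppose that $h\in\h$ agrees with $z$ on $T$ and that $u_\tau(z)=u_\tau(h)$. Then $f(z)=f(h)$.
\end{claim}

\begin{proof}
The vectors $Y,Y',Z_0,g$ are the same for $z$ and $h$. Since $h$ is good, $\sum_i\pi(u_{\tau,i})=g$ for both. By \eqref{carry}, the quantities \eqref{seven} therefore sum to $\|Z-Z_0\|^2$ for both, and for $h$ this sum is $0$.

By Observation~\ref{local}(i), each quantity depends on at most $k$ coordinates. So its value at $z$ equals its value at some member of $\h$, and differs from its value at $h$ by at most $D/30$. Hence
\[
\|Z(z)-Z(h)\|^2\le7D/30<L.
\]
Thus $A(f(z)-f(h))$ has fewer than $L$ nonzero entries, and $\mathcal E$ gives $f(z)=f(h)$.
\end{proof}

\begin{claim}\label{agree}
Let $z$ be a clique on $Q$ as in (b) or (c), and let $T\subseteq Q$ be heavy. If $k=2$, assume that $T$ lies in a triangle of $G$ inside $Q$. If $h\in\h$ agrees with $z$ on $T$, then $h$ and $z$ have the same entries on $Q$ in every register other than register $T$.
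\end{claim}

\begin{proof}
First let $k\ge3$. In a test of type I we have $P_i\subseteq T$, so $u_\tau(z)=u_\tau(h)$. Applying Claim~\ref{sound} for every $b\in Q\setminus T$, we see that $z$ and $h$ agree on $Q$ in all small registers.

Now let $b\in Q\setminus T$, let $T'\ne T$ be heavy, and pick $t_0\in T\setminus T'$. The set $Q$ has $\binom{\abs{Q}-2}{k-2}\ge3$ subsets of size $k$ containing $\{t_0,b\}$. Three of them give a test of type II. We have $u_\tau(z)=u_\tau(h)$, because the small registers agree. Claim~\ref{sound} and $z_{t_0}=h_{t_0}$ then give $z_b^{T'}=h_b^{T'}$.

Now let $k=2$. By Claim~\ref{sound}, it suffices to prove $u_\tau(z)=u_\tau(h)$ for every test with heavy set $T$ whose triangle $v_1v_2v_3$ lies in $Q$. We use a pairwise consistency check of the kind found in verifiable secret sharing \cite{BGW}. Let $a_i,a_i'$ be the entries of $z_{v_i}$ in the two extra registers of $\tau$. Let $h_{ij}\in\h$ agree with $z$ on $\{v_i,v_j\}$, taking $h$ for the pair $T$. These three words give
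\begin{align*}
a_1'&=a_2',& u_\tau(h_{12})&=a_2-a_1,\\
a_1&=a_3,& u_\tau(h_{13})&=a_3'-a_1',\\
&& u_\tau(h_{23})&=a_2-a_3=a_3'-a_2'.
\end{align*}
So $u_\tau$ has the same value on all three words. Each $u_{\tau,i}$ depends only on the coordinate $v_i$, so this value is also $u_\tau(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}(b) and (c)]
Let $k\ge3$, let $T\subseteq Q$ be heavy, and let $b\in Q\setminus T$. Take $h\in\h$ agreeing with $z$ on $T$. Since $\gamma_b^T\ne0$, Claim~\ref{agree} shows that some $T$-shift of $h$ agrees with $z$ on $T\cup\{b\}$. By Observation~\ref{local}(ii), this word has the same coins as $h$, so it lies in $\h^+$.

For the remaining statements, let $T_1,T_2\subseteq Q$ be different heavy sets. If $k=2$, take two edges of the given triangle. Let $h_i\in\h$ agree with $z$ on $T_i$. By Claim~\ref{agree}, both words agree with $z$ on $T_2$ in register $T_2$, so they have the same $w$.

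Let $x$ be the word obtained from $h_1$ by replacing $\theta_{T_1}$ with its value in $h_2$. It coincides with $h_1$ outside register $T_1$, and with $h_2$ in register $T_1$. So by Claim~\ref{agree} it agrees with $z$ on $Q$. In particular, $x$ is both a $T_1$-shift of $h_1$ and a $T_2$-shift of $h_2$. By Observation~\ref{local}(ii), each coin of $x$ is a coin of $h_1$ or of $h_2$. Hence $x\in\h^+$.
\end{proof}

\section{Lower bound --- Proof of Theorems~\ref{general} and~\ref{graphs}}\label{lower}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $r=R(\Hom(F),F^-)-1$. Color the $k$-subsets of $[r]$ light and heavy so that no member of $\Hom(F)$ is light and no member of $F^-$ is heavy. We have $r>k$, since the coloring of $K_{k+1}^k$ with exactly one heavy edge has this property. Take $\h$ and $\h^+$ from Proposition~\ref{main}. By Proposition~\ref{upperbound}, it is enough to show that $\h$ contains no Berge-$F$.

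Suppose it does, and identify $F$ with its image in the vertex set of $\h$. Every edge of $F$ meets $k$ different classes. Call it light or heavy according to the color of this set of classes. By the first part of (a),
\begin{equation}\label{onelight}
\text{no member of $\h^+$ contains two light edges of $F$,}
\end{equation}
since it would be the hyperedge representing both.

No member of $\Hom(F)$ is light, so $F$ has a heavy edge $T$. Take a copy of $K_q^k$ in $F$ containing $T$, and a further vertex $b$ of this copy. By (b), the set $T\cup\{b\}$ lies in a member of $\h^+$. By \eqref{onelight}, at least $k$ of its $k+1$ edges are heavy. So by (b) again, the whole copy lies in some $h\in\h^+$.

Suppose that another copy of $K_q^k$ in $F$ shares $k+1$ vertices with a copy inside $h$. By \eqref{onelight}, these vertices span at least two heavy edges. So the new copy also lies in a member of $\h^+$, and this member is $h$ by the second part of (a). Since $F$ is $q$-linked, all of $F$ lies in $h$.

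The vertices of $F$ are therefore in different classes, and by \eqref{onelight} at most one edge of $F$ is light. This gives a heavy member of $F^-$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Apply Proposition~\ref{main} to $G$, and suppose that $\h$ contains a Berge-$F$. Then \eqref{onelight} holds as before. By (c), every copy of $K_q$ in $F$ lies in a member of $\h^+$. Three vertices shared by two such copies span at least two heavy edges, so by (a) the two members are equal. Thus $F$ lies in one member of $\h^+$, and $G$ contains a member of $F^-$, a contradiction.
\end{proof}

We finish with the two corollaries mentioned in the introduction.

\begin{cor}\label{almostall}
Fix $k\ge3$. The proportion of $k$-graphs $F$ on $[s]$ with $\thres(F)=R(\Hom(F),F^-)$ tends to $1$ as $s\to\infty$.
\end{cor}

\begin{proof}
Let $q=k+2$, and let $F$ be uniformly random. By a union bound, with probability $1-o(1)$ every set of at most $3q$ vertices has an outside vertex that forms an edge with each of its $(k-1)$-subsets. Then every vertex and every edge lies in a copy of $K_q^k$.

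Given two such copies, on vertex sets $B$ and $B'$, we can also choose a set $C$ of $q$ new vertices, one at a time, such that $B\cup C$ and $B'\cup C$ are complete. Exchanging one vertex at a time leads from $B$ to $C$ and then to $B'$. So $F$ is $q$-linked, and Theorem~\ref{general} applies.
\end{proof}

\begin{cor}\label{multipartite}
Fix $q\ge4$, and let $K_q(t)$ be the complete $q$-partite graph with classes of size $t$. Then
\[
\Omega\bigl((t/\log t)^{(q-2)/4}\bigr)\le\thres(K_q(t))\le O(t^{q-1}).
\]
\end{cor}

\begin{proof}
The upper bound follows from Proposition~\ref{upperbound} and $R(K_q,K_{qt})=O(t^{q-1})$.

For the lower bound, obtain $G$ from $K_r$ by deleting each edge independently with probability $\delta=r^{-4/(q-2)}$. By Mantel's theorem, a $q$-set spanning no triangle has lost at least $q(q-2)/4$ edges. So the expected number of such sets is $O(r^q\delta^{q(q-2)/4})=O(1)$. The expected number of copies of $K_{t,t}$ is at most $r^{2t}e^{-\delta t^2}$, which is $o(1)$ if $\delta t\ge3\log r$. This inequality holds for some $r=\Omega((t/\log t)^{(q-2)/4})$.

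Hence, after deleting $O(1)$ vertices from a suitable outcome, we have a $K_{t,t}$-free graph in which every $q$ vertices span a triangle. The graph $K_q(t)$ is $q$-linked, and it still contains $K_{t,t}$ after any one edge is deleted. So Theorem~\ref{graphs} applies.
\end{proof}

\end{document}
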